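# Delay margins for synchronization of diffusively coupled neuronal oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global synchronization of identical neuronal oscillators that are coupled diffusively, with strength $\gamma$ and transmission delay $\tau$. Hodgkin-Huxley, Morris-Lecar, FitzHugh-Nagumo and Hindmarsh-Rose neurons are known to synchronize on general networks if the coupling is strong and $\gamma\tau$ is small. We show that $\gamma\tau$ need not be small. Strongly coupled Hodgkin-Huxley neurons synchronize for all delays below a bound that does not depend on $\gamma$. For the other three models it suffices that $\sigma\gamma\tau^2$ stays below $2\pi^2/p^2$. Here $\sigma$ is the largest slope of the voltage equation with respect to the voltage, and $p$ is the period of the graph. If $p=1$, every delay is allowed. On undirected graphs the thresholds are independent of the number of neurons. Finally we show that the constant $2\pi^2/p^2$ is best possible: FitzHugh-Nagumo and Hindmarsh-Rose neurons attain it on every graph with $p\ge2$.

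## 1. Introduction

Groups of neurons often fire together. Such activity is observed in many parts of the brain, and electrical synapses (gap junctions) are among the mechanisms that produce it [1, 2]. Since a signal needs time to pass from one cell to another, a theory of synchronization should say both how strong the coupling must be and how much delay it tolerates.

We consider networks in which a neuron with membrane potential $y_j$ receives from neuron $l$ a current proportional to $\gamma\,(y_l(t-\tau)-y_j(t))$. We ask for which $\gamma$ and $\tau$ the neurons synchronize from all initial conditions.

For $\tau=0$, Steur, Tyukin and Nijmeijer [3] applied the semi-passivity theory of [4] to the Hodgkin-Huxley, Morris-Lecar, FitzHugh-Nagumo and Hindmarsh-Rose models. They proved synchronization on undirected graphs when the smallest nonzero eigenvalue $\lambda_2$ of the coupling matrix is large. They left delays as a problem, noting that the matrix inequalities of [5] may be very conservative. The closest result to ours is that of Steur and Nijmeijer [6]: semi-passive systems with convergent internal dynamics synchronize if $\gamma$ is large and $\gamma\tau$ is small. This allows delays of order $1/\gamma$. The dependence on the topology is studied in [7], and in [8] for couplings in which both signals are delayed. In [9] practical synchronization under delays is obtained at the cost of slower dynamics. Delay-independent criteria for some classes of networks are given in [10].

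Other results are local or asymptotic. For long delays, local stability of synchrony is governed by the moduli of the eigenvalues of the weight matrix [11], and the greatest common divisor of the cycle lengths is known to matter [12]. For single equations with a large delayed feedback, Kashchenko [13] constructed asymptotic solutions from parabolic equations.

We improve the conditions of [3] and [6] for all four models. Let $p$ be the greatest common divisor of the cycle lengths of the graph, and let $\sigma$ be the slope defined in (3) below. As $\gamma\to\infty$, we obtain global synchronization for the following delays.

| Graph | Neuron | Admissible delays |
|---|---|---|
| $p=1$ | any of the four models | all $\tau\ge0$ |
| $p\ge2$ | $\sigma<0$, which always holds for Hodgkin-Huxley | $\tau\le\bar\tau$, with $\bar\tau>0$ independent of $\gamma$ |
| $p\ge2$ | $\sigma>0$ | $\tau\le(1-o(1))\,\dfrac{\pi}{p}\sqrt{\dfrac{2}{\sigma\gamma}}$ |

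The first row follows from a routine small-gain estimate. The contribution lies in the other two rows, in their uniformity over all undirected graphs, and in their sharpness. The order in the second row cannot be improved for a neuron that has a periodic orbit. The constant in the third row is attained.

In Section 2 we describe the networks and bound their solutions. In Section 3 we state and prove the conditions for synchronization. In Section 4 we construct non-synchronous solutions, which show that these conditions are sharp. Section 5 contains a discussion.

We write $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for the vector of ones, $*$ for convolution on $\mathbb R$, and $\hat H(\omega)=\int H(t)e^{-i\omega t}dt$. The symbols $f_y,f_z,q_y,q_z$ denote partial derivatives. A solution is *entire* if it is defined for all $t\in\mathbb R$.

## 2. Bounded solutions

Consider $k\ge2$ identical neurons
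$$\dot y_j=f(y_j,z_j)+u_j,\qquad \dot z_j=q(z_j,y_j).\tag{1}$$
Here $y_j\in\mathbb R$ is the membrane potential, and $f$ and $q$ are smooth. The internal state $z_j$ lies in a closed convex set $\mathcal Z\subset\mathbb R^m$ that is forward invariant for every continuous signal $y_j(t)$. The coupling is
$$u_j(t)=\gamma\sum_{l=1}^kW_{jl}\big(y_l(t-\tau)-y_j(t)\big),\qquad\gamma>0,\quad\tau\ge0,\tag{2}$$
with the membrane capacitance absorbed in $\gamma$. The matrix $W$ is nonnegative and irreducible, and its rows sum to one. For $\tau>0$, equal row sums make the diagonal $\{y_j=y_l,\ z_j=z_l\text{ for all }j,l\}$ invariant. For $\tau=0$ they are no restriction, because every coupling matrix in [3] can be written as $\Gamma=\gamma(I_k-W)$.

Let $\nu$ be the positive vector with $\nu^\top W=\nu^\top$ and $\sum_j\nu_j=1$. The *period* $p$ is the greatest common divisor of the cycle lengths of the graph of $W$. We call the network *undirected* if $\nu_jW_{jl}=\nu_lW_{lj}$ for all $j,l$. This covers symmetric weights and symmetric weights divided by the degree. In that case $\Gamma=\gamma(I_k-W)$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_k\le2\gamma$, and $p=2$ if the graph is bipartite and $p=1$ otherwise.

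**Definition 2.1.** The network *synchronizes* if the diagonal contains a compact, invariant, globally asymptotically stable set. For fixed $W$, the *delay margin* $\tau^*(\gamma)$ is the supremum of all $T\ge0$ such that the network synchronizes for every $\tau\in[0,T)$.

We make two assumptions on a single neuron.

**(A1)** The matrix $q_z+q_z^\top$ is negative definite for all $y\in\mathbb R$, $z\in\mathcal Z$.

**(A2)** There are $M_0>0$ and a continuous, increasing, unbounded function $\rho>0$ such that, for all $M\ge M_0$ and $z\in\mathcal Z$,
$$|y|=M,\ |z|\le\rho(M)\ \Rightarrow\ yf(y,z)<0,\qquad |y|\le M,\ |z|=\rho(M)\ \Rightarrow\ z^\top q(z,y)<0 .$$

Assumption (A1) is the convergence condition checked in [3]. Assumption (A2) takes the place of semi-passivity and is modelled on the contracting rectangles of Rauch and Smoller [14]. Put $\mathcal K_M=\{(y,z):|y|\le M,\ z\in\mathcal Z,\ |z|\le\rho(M)\}$ and
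$$\mathcal K=\mathcal K_{M_0},\qquad\sigma=\max_{\mathcal K}f_y.\tag{3}$$

**Proposition 2.1.** *Under (A2), every network (1), (2) has a compact global attractor. It consists of the bounded entire solutions, and these take values in $\mathcal K^k$. Hence the network synchronizes if all bounded entire solutions lie in the diagonal.*

*Proof.* Suppose that a solution lies in $\mathcal K_M^k$ on $[t-\tau,t]$, with $M\ge M_0$. If $|y_j(t)|=M$, then $y_j(t)u_j(t)\le0$, so $y_j^2$ has a negative derivative at $t$. If $|z_j(t)|=\rho(M)$, then $|z_j|^2$ has a negative derivative at $t$. A solution whose initial function satisfies $|y_j|<M$, $|z_j|<\rho(M)$ therefore never reaches equality. So solutions exist for all $t\ge0$ and bounded sets have bounded orbits. By the Arzelà-Ascoli theorem the solution operator is compact for $t>\tau$.

Let $S$ be a compact invariant set. Take the least $M\ge M_0$ such that the functions in $S$ have values in $\mathcal K_M^k$. If $M>M_0$, some entire solution in $S$ attains $|y_j|=M$ or $|z_j|=\rho(M)$. This is a maximum in time, which contradicts the negative derivative. Hence $M=M_0$.

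This applies to all limit sets, so the semiflow is point dissipative. An eventually compact, point dissipative semiflow has a compact global attractor, which is stable and consists of the bounded entire solutions [15, Chapter 3]. ∎

The set $\mathcal K$ does not depend on $k$, $W$, $\gamma$ or $\tau$. We now turn to the four models, with parameters as in [3] and any applied current $I$.

**Proposition 2.2.** *All four models satisfy (A1) and (A2). Moreover, $\sigma<0$ for the Hodgkin-Huxley model, $\sigma=1$ for the FitzHugh-Nagumo model, and $0\le\sigma\le b^2/(3a)$ for the Hindmarsh-Rose model.*

*Proof.* In each model $q_z$ is diagonal with negative entries, so (A1) holds. We check the rest model by model.

*Hodgkin-Huxley model.* Here $\mathcal Z=[0,1]^3$, $q_n=\alpha_n(y)(1-z_n)-\beta_n(y)z_n$ with smooth positive rates, and
$$Cf=g_{Na}z_1^3z_2(E_{Na}-y)+g_Kz_3^4(E_K-y)+g_L(E_L-y)+I.$$
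Take $\rho(M)=M$. Let $M_0$ exceed both $\sqrt3$ and $|I|/g_L$ plus the largest modulus of a reversal potential. The first implication in (A2) then holds and the second is void. Also $f_y\le-g_L/C$.

*Morris-Lecar model.* Here $\mathcal Z=[0,1]$, $q=\eta(y)(\beta_\infty(y)-z)$ with $\eta>0$ and $0<\beta_\infty<1$, and
$$Cf=g_{Ca}\alpha_\infty(y)(E_{Ca}-y)+g_Kz(E_K-y)+g_L(E_L-y)+I$$
with $\alpha_\infty>0$. The same choice of $\rho$ and $M_0$ works.

*FitzHugh-Nagumo model.* Here $f=y-y^3/3-z+I$ and $q=\phi(y+a-bz)$. Take $\rho(M)=(M+a+1)/b$. The second implication holds, and the cubic term gives the first for large $M$. Also $f_y=1-y^2$.

*Hindmarsh-Rose model.* Here $f=-ay^3+by^2+z_1-z_2+I$ and $q=(c-dy^2-z_1,\ r(s(y+w)-z_2))$. Take
$$\rho(M)=1+\frac{c+dM^2+rs(M+w)}{\min(1,r)}.$$
The second implication holds. Since $\rho(M)=O(M^2)$, the cubic term again gives the first. Also $f_y=2by-3ay^2$. ∎

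**Remark 2.1.** The argument for the Hodgkin-Huxley model gives $\sigma<0$ for every conductance-based model with a positive leak in which each gate has its own first-order kinetics. In the Morris-Lecar model the calcium gate is instantaneous, and $\sigma$ can be positive.

## 3. Synchronization of delay-coupled neuronal oscillators

From now on we assume (A1) and (A2). Choose $\alpha>0$ with $\zeta^\top q_z\zeta\le-\alpha|\zeta|^2$ on $\mathcal K$. Let $L_1,L_2,L_3$ be the maxima of $|f_y|,|f_z|,|q_y|$ on $\mathcal K$, and fix
$$\Lambda>L_1+L_2L_3/\alpha .\tag{4}$$

**Theorem 1 (undirected networks).** *The following holds for undirected networks of any size, with constants that do not depend on the network.*

*(a) If $\lambda_2\ge\Lambda$ and $2\gamma-\lambda_k\ge\Lambda$, the network synchronizes for every $\tau\ge0$.*

*(b) Let $\sigma<0$. There are $\bar\lambda,\bar\tau>0$ such that the network synchronizes whenever $\lambda_2\ge\bar\lambda$ and $\tau\le\bar\tau$.*

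*(c) Let $\sigma\ge0$, and let $\theta>0$ satisfy $\sigma\theta<\pi^2/2$. There is $\bar\lambda$ such that the network synchronizes whenever $\lambda_2\ge\bar\lambda$ and $\gamma\tau^2\le\theta$.*

**Theorem 2 (directed networks).** *Fix $W$ with period $p$.*

*(a) If $p=1$, there is $\bar\gamma$ such that the network synchronizes whenever $\gamma\ge\bar\gamma$, for every $\tau\ge0$.*

*(b) If $p\ge2$ and $\sigma<0$, there are $\bar\gamma,\bar\tau>0$ such that it synchronizes whenever $\gamma\ge\bar\gamma$ and $\tau\le\bar\tau$.*

*(c) If $p\ge2$, $\sigma\ge0$, and $\theta>0$ satisfies $\sigma\theta<2\pi^2/p^2$, there is $\bar\gamma$ such that it synchronizes whenever $\gamma\ge\bar\gamma$ and $\gamma\tau^2\le\theta$.*

The idea is as follows. Strong coupling suppresses every disagreement between the neurons except waves that travel around the graph with frequency at least about $2\pi/(p\tau)$. At frequency $\omega$ the coupling damps such a wave like an additional leak of size about $\omega^2/(2\gamma)$. The internal variables cannot follow so fast a wave, so the leak only has to exceed $\sigma$. The main difficulty is that a product of two fast signals can have a slow component, to which the internal variables do respond. We exclude this by bounding $\dot y$ independently of $\gamma$.

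### 3.1. The error dynamics

On $\mathbb C^k$ we use the norm $|x|_\nu^2=\sum_j\nu_j|x_j|^2$, with its inner product and operator norm $\|\cdot\|$. Jensen's inequality gives $\|W\|\le1$. The orthogonal projection $\Pi=I_k-\mathbf 1\nu^\top$ commutes with $W$, and
$$|\Pi x|_\nu^2=\tfrac12\sum_{j,l}\nu_j\nu_l|x_j-x_l|^2.\tag{5}$$
We use the same notation when the entries $x_j$ are vectors. Define
$$\Delta(\omega)=(i\omega+\gamma+\Lambda)I_k-\gamma e^{-i\omega\tau}W,\qquad\|x\|_\varepsilon^2=\int_{\mathbb R}e^{-2\varepsilon|t|}|x(t)|_\nu^2\,dt .$$
For $n\ge0$ let $G_n(t)=\gamma^n\frac{(t-n\tau)^n}{n!}e^{-(\gamma+\Lambda)(t-n\tau)}$ if $t\ge n\tau$, and $G_n(t)=0$ otherwise. Put $G=\sum_nG_nW^n$ and $\bar G=\sum_nG_n$, so that $\|G(t)\|\le\bar G(t)$. Summing geometric series gives $\hat G=\Delta^{-1}$ and
$$\int_0^\infty\bar G(t)e^{(\varepsilon-i\omega)t}dt=\frac1{i\omega+\gamma+\Lambda-\varepsilon-\gamma e^{\varepsilon\tau}e^{-i\omega\tau}}\tag{6}$$
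whenever $\varepsilon\ge0$ and $\gamma e^{\varepsilon\tau}<\gamma+\Lambda-\varepsilon$. In particular $\int\bar G=1/\Lambda$. The shift by $\Lambda$ and the exponential weight are standard tools of small-gain theory [16].

**Lemma 1.** *(i) If $x$ is bounded and $C^1$ on $\mathbb R$, and $g=\dot x+(\gamma+\Lambda)x-\gamma Wx(\cdot-\tau)$ is bounded, then $x=G*g$.*

*(ii) Let $H$ be a matrix kernel supported in $t\ge0$, with $\|H(t)\|\le\bar H(t)$ and $\bar H$ integrable. For bounded $g$ and $\varepsilon>0$,*
$$\|H*g\|_\varepsilon\le\Big(\sup_\omega\|\hat H(\omega)\|+\int_0^\infty\bar H(t)(e^{\varepsilon t}-1)\,dt\Big)\|g\|_\varepsilon.\tag{7}$$

*Proof.* (i) Variation of constants gives $x=G_0*g+\gamma G_0*Wx(\cdot-\tau)$. The last term is a contraction in the supremum norm, with factor $\gamma/(\gamma+\Lambda)$. Iterating gives $x=G*g$.

(ii) With $\chi(t)=e^{-\varepsilon|t|}$ we have
$$\chi(t)(H*g)(t)=(H*(\chi g))(t)+\int_0^\infty H(s)\Big(\frac{\chi(t)}{\chi(t-s)}-1\Big)(\chi g)(t-s)\,ds .$$
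The bracket has modulus at most $e^{\varepsilon s}-1$. Apply Plancherel's theorem to the first term and Young's inequality to the second. ∎

For a fixed network and each kernel used below, the integral in (7) tends to zero as $\varepsilon\to0$, by (6).

Now let $(y,z)$ be a bounded entire solution. Put $e=\Pi y$, and let $g$ be the image under $\Pi$ of the vector with entries $f(y_j,z_j)+\Lambda y_j$. By Lemma 1, $e=G*g$. Since $\mathcal K$ is convex and $0\le f_y+\Lambda\le\sigma+\Lambda$ on it, (5) gives
$$\|g\|_\varepsilon\le(\sigma+\Lambda)\|e\|_\varepsilon+L_2\|\Pi z\|_\varepsilon.\tag{8}$$

Let $A_{jl}(t)$ and $B_{jl}(t)$ be the averages of $q_z$ and $q_y$ over the segment between $(y_j,z_j)$ and $(y_l,z_l)$. The transition matrix of $\dot\zeta=A_{jl}\zeta$ over a time $s\ge0$ has norm at most $e^{-\alpha s}$. For a bounded continuous scalar function $u$, let $\mathcal T_{jl}u$ be the unique bounded entire solution of $\dot\zeta=A_{jl}\zeta+B_{jl}u$. Then $z_j-z_l=\mathcal T_{jl}(e_j-e_l)$. For a bounded continuous function $x$ with values in $\mathbb C^k$, define
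$$N(x)=\Big(\tfrac12\sum_{j,l}\nu_j\nu_l\,|\mathcal T_{jl}(x_j-x_l)|^2\Big)^{1/2}.$$
This expression is subadditive in $x$, and $N(e)=|\Pi z|_\nu$. By (5) and Minkowski's inequality, $N(x)(t)\le L_3\int_0^\infty e^{-\alpha s}|x(t-s)|_\nu\,ds$. Hence, for $0<\varepsilon<\alpha$,
$$\|N(x)\|_\varepsilon\le\frac{L_3}{\alpha-\varepsilon}\|x\|_\varepsilon.\tag{9}$$
If $g=0$, then $e=0$ and $\Pi z=0$, so the solution lies in the diagonal.

**Lemma 2.** *If $\|\Delta(\omega)^{-1}\Pi\|\le1/(2\Lambda)$ for all $\omega$, the network synchronizes.*

*Proof.* By (7), (8) and (9), as $\varepsilon\to0$,
$$\|g\|_\varepsilon\le\Big(\frac{\sigma+\Lambda+L_2L_3/\alpha}{2\Lambda}+o(1)\Big)\|g\|_\varepsilon .$$
The fraction is less than one by (4), so $g=0$. Proposition 2.1 completes the proof. ∎

**Remark 3.1.** For an undirected network with $\tau=0$, Lemma 2 applies as soon as $\lambda_2\ge\Lambda$. This recovers the result of [3] for the four models, with an explicit threshold that is independent of $k$. Thresholds of this kind are classical for reaction-diffusion systems [17].

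### 3.2. Cyclic sequences of networks

We treat Theorems 1 and 2 together by considering sequences of networks $(W,\gamma,\tau)$, possibly of varying size. The index is omitted, and limits refer to the sequence.

**Definition 3.1.** Let $p\ge2$. A sequence with $\gamma\to\infty$ is *$p$-cyclic* if each $W$ has orthonormal eigenvectors $\xi_0=\mathbf 1,\xi_1,\dots,\xi_{p-1}$, with eigenvalues $\mu_r=|\mu_r|e^{2\pi ir/p}$, such that:

1. the orthogonal projection $P$ onto the orthogonal complement of their span commutes with $W$, and $\sup_\omega\|\Delta(\omega)^{-1}P\|\to0$;
2. there are vectors $\tilde\xi_r$, with all entries of modulus one, for which $|\xi_r-\tilde\xi_r|_\nu\to0$.

**Lemma 3.** *(i) Let $W$ be fixed with period $p$, and let $\gamma\to\infty$. If $p\ge2$, the sequence is $p$-cyclic. If $p=1$, then $\sup_\omega\|\Delta(\omega)^{-1}\Pi\|\to0$.*

*(ii) A sequence of undirected networks with $\lambda_2\to\infty$ and $2\gamma-\lambda_k<\Lambda$ is $2$-cyclic, after finitely many terms are discarded.*

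Bounds related to (ii), in terms of edge expansion, appear in [18]. We need a bound that is linear in $\lambda_2$.

*Proof.* (i) We use the Perron-Frobenius theorem. The nodes split into classes $\mathcal C_0,\dots,\mathcal C_{p-1}$, each of $\nu$-mass $1/p$, such that $j\in\mathcal C_n$ and $W_{jl}>0$ imply $l\in\mathcal C_{n+1}$, with indices modulo $p$. The eigenvalues of modulus one are the numbers $e^{2\pi ir/p}$, and they are simple. Let $\xi_r=\tilde\xi_r$ be the eigenvector that equals $e^{2\pi irn/p}$ on $\mathcal C_n$. These vectors are orthonormal.

Since $\|W\|\le1$, they are also eigenvectors of the adjoint of $W$, so $P$ commutes with $W$. The spectral radius of $WP$ is less than one, and the Neumann series gives
$$\|\Delta(\omega)^{-1}P\|\le\gamma^{-1}\sum_{n\ge0}\|W^nP\|\to0 .$$
For $p=1$ we have $P=\Pi$.

(ii) Let $x$ be a real unit vector. Put $\bar x=\sum_j\nu_j|x_j|\le1$, and let $\operatorname{sgn}x$ be its vector of signs, with $\operatorname{sgn}0=1$. Then
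$$Q(x):=\langle x,(2\gamma I_k-\Gamma)x\rangle=\frac\gamma2\sum_{j,l}\nu_jW_{jl}(x_j+x_l)^2\ge\frac\gamma2\sum_{j,l}\nu_jW_{jl}(|x_j|-|x_l|)^2\ge\lambda_2(1-\bar x^2).$$
Consequently
$$|x-\operatorname{sgn}x|_\nu^2=2(1-\bar x)\le2Q(x)/\lambda_2.\tag{10}$$
Let $\xi_1$ be a real unit eigenvector of $\Gamma$ for $\lambda_k$. We have $\gamma\ge\lambda_2/2\to\infty$, so $\mu_1=1-\lambda_k/\gamma$ is eventually negative. Property 2 follows from (10), because $Q(\xi_1)<\Lambda$.

If $k=2$, then $P=0$. If $k\ge3$, let $\xi'$ be a real unit eigenvector for $\lambda_{k-1}$, orthogonal to $\xi_1$. By (10), the vectors $\xi_1$, $\xi'$ and $(\xi_1+\xi')/\sqrt2$ lie within distance $\delta=(2(2\gamma-\lambda_{k-1})/\lambda_2)^{1/2}$ of sign vectors $s,s',s''$. Hence $|s+s'-\sqrt2s''|_\nu\le(2+\sqrt2)\delta$.

Every entry of $s+s'-\sqrt2s''$ has modulus at least $2-\sqrt2$. It follows that $\delta\ge3-2\sqrt2>1/6$, and so $2\gamma-\lambda_{k-1}\ge\lambda_2/72$. Thus $\gamma\|WP\|\le\gamma-\lambda_2/72$, which gives $\|\Delta(\omega)^{-1}P\|\le72/\lambda_2\to0$. ∎

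### 3.3. Proof of the theorems

**Proposition 3.1.** *Consider a $p$-cyclic sequence with $\tau\to0$. Suppose that either $\sigma<0$, or $\sigma\ge0$ and $\gamma\tau^2\le\theta$ for a constant $\theta>0$ with $\sigma\theta<2\pi^2/p^2$. Then all but finitely many of the networks synchronize.*

*Proof.* If not, we pass to a subsequence in which no network synchronizes, and along which $\gamma\tau$ is bounded or tends to infinity. Below, $C$ denotes constants that depend neither on the index nor on the solution. Inequalities are meant for all large indices.

*Step 1: the linear part.* Let $P_r$ be the orthogonal projection onto $\xi_r$. We have the orthogonal decomposition
$$\Delta^{-1}=\Delta^{-1}P+\sum_{r=0}^{p-1}\frac{P_r}{\delta_r},\qquad\delta_r(\omega)=i\omega+\gamma+\Lambda-\gamma\mu_re^{-i\omega\tau}.$$
Fix $\beta\in(0,2\pi/p)$. If $\sigma\ge0$, choose it so that $\beta^2>2\sigma\theta$, which the hypothesis allows.

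For $|\omega|\tau\ge\beta$ and every $r$,
$$|\delta_r|\ge D:=\sqrt{(\gamma+\Lambda)^2+\beta^2/\tau^2}-\gamma\ge\Lambda .$$
This frequency range is empty if $\tau=0$, and we then put $D=\infty$. If $\gamma\tau^2\le\theta$, then $\liminf D\ge\Lambda+\beta^2/(2\theta)$. In both cases of the hypothesis there is therefore a constant $\kappa$ with
$$D\ge\kappa>\sigma+\Lambda .$$

For $|\omega|\tau\le\beta$ and $r\ge1$, the angle $2\pi r/p-\omega\tau$ is at distance at least $2\pi/p-\beta$ from $2\pi\mathbb Z$. So $\operatorname{Re}\delta_r\ge c_1\gamma$ for a constant $c_1>0$. In the same range, since $\beta<\pi$,
$$|\delta_0|\ge|\omega+\gamma\sin\omega\tau|\ge\gamma\tau|\omega|\,\frac{\sin\beta}\beta .$$

If $\gamma\tau$ is bounded, then $D\to\infty$ and so $\sup_\omega\|\Delta^{-1}\Pi\|\to0$. The networks then synchronize by Lemma 2, a contradiction. Hence $\gamma\tau\to\infty$, and the bounds above give
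$$\sup_\omega\|\Delta^{-1}\Pi\|\le\frac1\kappa,\qquad\sup_\omega\Big\|\frac{i\omega}{1+i\omega}\Delta^{-1}\Big\|\le\frac1\kappa,\tag{11}$$
$$\sup_\omega\frac1{|(1+i\omega)\delta_r|}\le\max\Big(\frac1{c_1\gamma},\frac\tau{\beta\Lambda}\Big)\to0\qquad(r\ge1).\tag{12}$$

*Step 2: the velocity is bounded.* We claim that every bounded entire solution satisfies
$$|\dot y(t)|_\nu\le C\quad\text{for all }t.\tag{13}$$
The function $v=\dot y$ is bounded, by (1) and (2). Differentiating (1) and using Lemma 1 gives
$$v=G*h,\qquad h_j=(f_y+\Lambda)v_j+f_zq,\qquad|h_j|\le(\sigma+\Lambda)|v_j|+R,$$
where $R=\max_{\mathcal K}|f_zq|$.

Suppose first that $\sigma<0$. The matrices $W^n$ are stochastic and $\int\bar G=1/\Lambda$. Hence $v^*=\sup_{j,t}|v_j(t)|$ satisfies $\Lambda v^*\le(\sigma+\Lambda)v^*+R$, so $v^*\le R/|\sigma|$.

Now let $\sigma\ge0$. Let $F(t)=e^{-t}$ for $t\ge0$ and $F(t)=0$ otherwise. Integration by parts gives $F*v=y-F*y$, so $|F*v|_\nu\le2M_0$. Write
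$$v=F*v+H*h,\qquad H=G-F*G .$$
The Fourier transform of $H$ is the second matrix in (11), and $\|H\|\le\bar G+F*\bar G$.

Take $\varepsilon=\varepsilon_0/(\gamma\tau)$ with a fixed $\varepsilon_0\in(0,\Lambda/2)$. Put $\gamma_1=\gamma+\Lambda-\varepsilon$ and $\gamma_2=\gamma e^{\varepsilon\tau}$. Then $\varepsilon\to0$ and $\gamma_1-\gamma_2\to\Lambda-\varepsilon_0$. By (6), the integral in (7) equals
$$\frac{1+(1-\varepsilon)^{-1}}{\gamma_1-\gamma_2}-\frac2\Lambda\ \longrightarrow\ \frac2{\Lambda-\varepsilon_0}-\frac2\Lambda .$$
We fix $\varepsilon_0$ so small that (7) gives $\|H*h\|_\varepsilon\le c_2\|h\|_\varepsilon$ for a constant $c_2<1/(\sigma+\Lambda)$. Since $\int e^{-2\varepsilon|t|}dt=1/\varepsilon$, we obtain
$$\|h\|_\varepsilon\le(\sigma+\Lambda)\big(2M_0\varepsilon^{-1/2}+c_2\|h\|_\varepsilon\big)+R\varepsilon^{-1/2}.$$
Therefore $\|h\|_\varepsilon^2\le C\gamma\tau$. By the Cauchy-Schwarz inequality,
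$$|v(0)|_\nu^2\le J\,\|h\|_\varepsilon^2,\qquad J=\int_0^\infty\bar G(t)^2e^{2\varepsilon t}dt .$$
Time translates of the solution are again bounded entire solutions. So (13) follows once we show that $J\le C/(\gamma\tau)$.

Put $\varrho=|\gamma_1+i\omega|$ and $\Theta=\omega\tau+\arctan(\omega/\gamma_1)$. By (6) and Plancherel's theorem,
$$2\pi J=\int_{\mathbb R}\frac{d\omega}{(\varrho-\gamma_2)^2+4\varrho\gamma_2\sin^2(\Theta/2)},\qquad\varrho-\gamma_2\ge\frac\Lambda2+\frac{\omega^2}{\varrho+\gamma_1}.$$
We have $\gamma\le\gamma_2\le\gamma_1\le2\gamma$ and $\tau\le1\le\gamma\tau$. For $|\omega|\ge\gamma_1$ we get $\varrho-\gamma_2\ge|\omega|/3$, so this range contributes at most $18/\gamma\le18/(\gamma\tau)$.

For $|\omega|\le\gamma_1$ we use $\tau\le d\Theta/d\omega\le2\tau$. It gives
$$\frac{\omega^2}{\varrho+\gamma_1}\ge\frac{\omega^2}{6\gamma}\ge\frac{\Theta^2}{24\gamma\tau^2}\ge\frac{\Theta^2}{24\theta}.$$
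Consider the part of this range where $|\Theta-2\pi n|\le\pi$, with $n\in\mathbb Z$. There $|\Theta|\ge\pi|n|$, so $\varrho-\gamma_2\ge d_n:=\Lambda/2+\pi^2n^2/(24\theta)$. This part contributes at most
$$\frac1\tau\int_{\mathbb R}\frac{dx}{d_n^2+4\gamma^2x^2/\pi^2}=\frac{\pi^2}{2\gamma\tau d_n}.$$
Since $\sum_n1/d_n<\infty$, we obtain $J\le C/(\gamma\tau)$, and (13) is proved.

*Step 3: the internal variables do not follow the error.* Take a bounded entire solution, with $e$ and $g$ as in Section 3.1. For $1\le r\le p-1$ define $w_r$ by $P_re=w_r\xi_r$. Put $\psi_r=F*w_r$, so that $w_r=\psi_r+\dot\psi_r$. Write
$$e=\tilde e+\sum_{r\ge1}w_r\tilde\xi_r,\qquad\tilde e=Pe+\sum_{r\ge1}w_r(\xi_r-\tilde\xi_r).$$

We now choose a new $\varepsilon\le\alpha/2$ for each network. We take it so small that the integrals in (7) for the kernels $G\Pi$, $GP$ and $F*GP_r$ tend to zero along the sequence. Then (11), (12) and Definition 3.1 give, uniformly over the solutions,
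$$\|e\|_\varepsilon\le\big(\kappa^{-1}+o(1)\big)\|g\|_\varepsilon,\qquad\|\tilde e\|_\varepsilon+\sum_{r\ge1}\|\psi_r\|_\varepsilon\le o(1)\|g\|_\varepsilon.\tag{14}$$

The function $\zeta=\mathcal T_{jl}w_r-B_{jl}\psi_r$ is bounded and solves
$$\dot\zeta=A_{jl}\zeta+\big(A_{jl}B_{jl}+B_{jl}-\dot B_{jl}\big)\psi_r .$$
The matrices $A_{jl}$ and $B_{jl}$ are bounded by $C$, and $|\dot B_{jl}|\le C(1+|v_j|+|v_l|)$. Hence
$$|\mathcal T_{jl}w_r|(t)\le C|\psi_r(t)|+C\int_0^\infty e^{-\alpha s}\big[(1+|v_j|+|v_l|)\,|\psi_r|\big](t-s)\,ds .$$
Two entries of $\tilde\xi_r$ differ by at most $2$. Minkowski's inequality with weights $\nu_j\nu_l$, together with (13), therefore gives
$$N(w_r\tilde\xi_r)(t)\le C|\psi_r(t)|+C\int_0^\infty e^{-\alpha s}|\psi_r(t-s)|\,ds .$$
So $\|N(w_r\tilde\xi_r)\|_\varepsilon\le C\|\psi_r\|_\varepsilon$. By subadditivity of $N$, (9) and (14), it follows that $\|\Pi z\|_\varepsilon\le o(1)\|g\|_\varepsilon$. Inserting this in (8) yields
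$$\|g\|_\varepsilon\le\Big(\frac{\sigma+\Lambda}\kappa+o(1)\Big)\|g\|_\varepsilon .$$
Since $\kappa>\sigma+\Lambda$, for large indices we have $g=0$ for every bounded entire solution. These networks synchronize by Proposition 2.1, which is a contradiction. ∎

*Proof of Theorem 1.* Under the hypothesis of (a), $\gamma\|W\Pi\|=\max(\gamma-\lambda_2,\lambda_k-\gamma)\le\gamma-\Lambda$. Hence $\|\Delta^{-1}\Pi\|\le1/(2\Lambda)$, and Lemma 2 applies.

If (b) or (c) fails, there is a sequence of undirected networks that do not synchronize, with $\lambda_2\to\infty$ and $\tau\to0$, and with $\gamma\tau^2\le\theta$ in case (c). By (a), eventually $2\gamma-\lambda_k<\Lambda$. The sequence is then $2$-cyclic by Lemma 3, which contradicts Proposition 3.1. ∎

*Proof of Theorem 2.* If a statement fails, there is a sequence of networks with the given $W$ that do not synchronize, with $\gamma\to\infty$. In case (a) this contradicts Lemmas 2 and 3. In cases (b) and (c) the sequence can be taken with $\tau\to0$, and with $\gamma\tau^2\le\theta$ in case (c). It is $p$-cyclic, which contradicts Proposition 3.1. ∎

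### 3.4. Illustrative examples

In the Hindmarsh-Rose example of [3], eight neurons on a ring are each joined to their four nearest neighbours. With weights $1/4$, the eigenvalues of $W$ other than $1$ are $\pm\sqrt2/4$, $0$ and $-1/2$. By Theorem 1(a), each of the four models synchronizes on this graph for all delays once $\gamma\ge2\Lambda$.

If only the two nearest neighbours are joined, the graph is bipartite. For the chaotic Hindmarsh-Rose neuron of [3] we have $a=1$ and $b=3$, so $\sigma\le3$. For every $\theta<\pi^2/6$, these neurons synchronize when $\gamma$ is large and $\tau\le\sqrt{\theta/\gamma}$. Hodgkin-Huxley neurons on the same graph tolerate a fixed delay, however large $\gamma$ is.

## 4. Delay driven instabilities

We now show that a restriction on the delay is necessary when $p\ge2$. Part (a) below uses the familiar device of matching the delay to a period, cf. [19].

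**Theorem 3.** *Fix $W$ with period $p\ge2$.*

*(a) If the isolated neuron has a periodic solution with least period $T>0$, then $\tau^*(\gamma)\le T/p$ for every $\gamma$.*

*(b) Suppose that the isolated neuron has an equilibrium $(y^*,z^*)$, with $z^*$ in the interior of $\mathcal Z$, at which the Jacobian is nonsingular and $\sigma^*:=f_y(y^*,z^*)>0$. Then for all large $\gamma$ there is $\tau_0(\gamma)$ with*
$$\gamma\tau_0(\gamma)^2\to\frac{2\pi^2}{p^2\sigma^*}\qquad(\gamma\to\infty)$$
*such that the network has periodic solutions off the diagonal for delays arbitrarily close to $\tau_0(\gamma)$. In particular $\tau^*(\gamma)\le\tau_0(\gamma)$.*

*Proof.* The states that are constant on each class $\mathcal C_n$ form an invariant set. On it the network reduces to the ring
$$\dot y_n=f(y_n,z_n)+\gamma\big(y_{n+1}(t-\tau)-y_n(t)\big),\qquad\dot z_n=q(z_n,y_n),\qquad n\in\mathbb Z/p\mathbb Z.\tag{15}$$

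(a) Let $x(t)$ be the periodic solution and let $\tau=T/p$. Put $(y_n,z_n)(t)=x(t+n\tau)$. The coupling terms vanish, so this solves (15). It is not synchronous, because $T/p$ is not a period.

(b) We use the Hopf theorem for delay equations [20, Section 11.1], after rescaling time so that $\tau$ is an ordinary parameter. It requires a simple pair of characteristic roots $\pm i\omega_0$ that crosses the imaginary axis with nonzero speed, and no other root in $i\omega_0\mathbb Z$. It yields small periodic solutions at parameter values tending to the critical one. To first order in their amplitude, these are the linear oscillations that belong to $\pm i\omega_0$.

With derivatives taken at the equilibrium, put
$$Y(s)=s-\sigma^*-f_z(sI_m-q_z)^{-1}q_y .$$
By (A1), $q_z$ is Hurwitz. Since the Jacobian is nonsingular, $Y(0)\ne0$. The characteristic function of (15) is
$$\det(sI_m-q_z)^p\prod_{\mu^p=1}\big(Y(s)+\gamma-\gamma\mu e^{-s\tau}\big).$$
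As in [21], we note that every root $i\omega$ satisfies
$$\Phi(\omega):=|Y(i\omega)+\gamma|^2-\gamma^2=|Y(i\omega)|^2+2\gamma\operatorname{Re}Y(i\omega)=0 .$$

As $\omega\to\infty$ we have $Y(i\omega)=i\omega-\sigma^*+O(\omega^{-1})$ and $Y'(i\omega)=1+O(\omega^{-2})$. Therefore
$$\gamma^{-1}\Phi(\sqrt\gamma\,x)\to x^2-2\sigma^*\qquad(\gamma\to\infty)$$
uniformly for $x\ge\sqrt{\sigma^*}$, and the derivatives in $x$ converge on compact subsets of this range. So for large $\gamma$ the function $\Phi$ has exactly one zero $\omega_0\ge\sqrt{\sigma^*\gamma}$. It satisfies $\omega_0\sim\sqrt{2\sigma^*\gamma}$ and $\Phi'(\omega_0)>0$.

Write $1+Y(i\omega_0)/\gamma=e^{i\varphi}$ with $\varphi\to0$, and put
$$\tau_0=\frac{2\pi/p-\varphi}{\omega_0}.$$
Then $\gamma\tau_0^2$ has the stated limit. At $\tau=\tau_0$, the number $i\omega_0$ is a root of the factor with $\mu=e^{2\pi i/p}$ and of no other factor. It is simple, because the derivative of that factor is $Y'(i\omega_0)+\gamma\tau_0e^{i\varphi}$ and $\gamma\tau_0\to\infty$.

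No $in\omega_0$ with $|n|\ge2$ is a root, because $\Phi$ is even and has no zero beyond $\omega_0$. Zero is not a root, because $Y(0)+\gamma(1-\mu)\ne0$ for all $p$-th roots of unity $\mu$ when $\gamma$ is large. Finally, implicit differentiation gives
$$\operatorname{Re}\Big(\frac{ds}{d\tau}\Big)^{-1}=\frac1{\omega_0}\operatorname{Re}\frac{iY'(i\omega_0)}{Y(i\omega_0)+\gamma}=\frac{\Phi'(\omega_0)}{2\gamma^2\omega_0}>0 .$$

The Hopf theorem applies. To first order, $y_n-y^*$ is a nonzero multiple of $\cos(\omega_0t+2\pi n/p)$, up to a time shift. The small periodic solutions therefore lie off the diagonal. ∎

Theorems 2 and 3 together determine the delay margin in the following cases.

**Corollary 4.** *Fix $W$ with period $p\ge2$, and let $\gamma\to\infty$.*

*(a) For a Hodgkin-Huxley neuron with a periodic orbit of least period $T$, eventually $0<\bar\tau\le\tau^*(\gamma)\le T/p$.*

*(b) For any neuron that satisfies the hypothesis of Theorem 3(b),*
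$$\frac{2\pi^2}{p^2\sigma}\le\liminf\gamma\,\tau^*(\gamma)^2\le\limsup\gamma\,\tau^*(\gamma)^2\le\frac{2\pi^2}{p^2\sigma^*}.$$

*(c) For the FitzHugh-Nagumo neuron with $b\ne1$ and $I=a/b$,*
$$\tau^*(\gamma)\sim\frac\pi p\sqrt{\frac2\gamma}.$$

*(d) For the Hindmarsh-Rose neuron with $2d\ge b$, and with $I$ such that $y^*=b/(3a)$ is an equilibrium potential,*
$$\tau^*(\gamma)\sim\frac\pi{pb}\sqrt{\frac{6a}\gamma}.$$

*Proof.* Parts (a) and (b) combine Theorems 2 and 3 with Proposition 2.2. Note that $\sigma\ge\sigma^*$, since every equilibrium lies in $\mathcal K$. In (c) the equilibrium $(0,a/b)$ has $\sigma^*=\sigma=1$, and its Jacobian has determinant $\phi(1-b)\ne0$. In (d) we have $\sigma^*=\sigma=b^2/(3a)$ and $Y(0)=s+b(2d-b)/(3a)>0$, where $s$ is the model parameter. Both cases now follow from (b). ∎

Thus neither the constant $\pi^2/2$ in Theorem 1 nor the constant $2\pi^2/p^2$ in Theorem 2 can be increased. The case (c) includes the classical spiking neuron with $a=0.7$, $b=0.8$ and $\phi=0.08$, at $I=0.875$.

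Part (b) also applies to every FitzHugh-Nagumo or Morris-Lecar neuron with an equilibrium that is a hyperbolic source. There the trace $\sigma^*+q_z$ is positive and $q_z<0$, so $\sigma^*>0$. For these neurons the delay margin has exact order $\gamma^{-1/2}$.

## 5. Discussion

We have determined how much transmission delay strongly coupled neurons tolerate:

1. On graphs of period one, all four models synchronize for every delay.
2. On graphs of period $p\ge2$, periodically spiking Hodgkin-Huxley neurons have a delay margin of order one. The reason is that their membrane, with the gates held fixed, is a positive conductance.
3. Models with an instantaneous regenerative current have a margin of order at least $\gamma^{-1/2}$, where [6] guarantees order $\gamma^{-1}$. Both the order and the constant are attained.
4. On undirected graphs the conditions involve only $\gamma$, $\tau$ and the eigenvalues of the coupling matrix, and not the number of neurons.

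The second and third items show that making a fast gate instantaneous, a common model reduction, can change the order of the delay margin.

The results have limits. We assume (A2) in place of semi-passivity, so the theorems cover the neuronal models of [3] but not every system considered in [4, 6]. The thresholds $\bar\lambda$, $\bar\gamma$ and $\bar\tau$ in parts (b) and (c) of Theorems 1 and 2 are shown to exist and are not computed. When $\sigma^*<\sigma$, Corollary 4 leaves the constant open. When $\sigma^*\le0<\sigma$, as for the chaotic Hindmarsh-Rose neuron of [3], we prove the lower bound of order $\gamma^{-1/2}$ but no matching upper bound.

The coupling (2) also does not vanish on the diagonal. For large $\gamma\tau$ the synchronous motion can differ considerably from that of an isolated neuron, and it may be a rest state. Describing this motion, and treating networks with unequal delays, are natural next problems.
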